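\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\tE}{\mathsf{E}}

\begin{document}
\title{Tilings of fortresses with arbitrary diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Lai extended Yang's theorem on fortresses to the square lattice with every second diagonal drawn in one direction and irregularly spaced diagonals in the other. He assumed that the two families cross only at lattice points. We remove this hypothesis. For every set of diagonals in the second direction we define a fortress and count its tilings by an explicit product of powers of continuants. Lai's bases $4$ and $5$ are the two simplest of these, and every prime divides one of them. For rectangular fortresses of even order we find exactly when the same product formula holds. Finally, in Lai's setting of crossings at lattice points, we determine all pairs of families whose fortresses are counted by powers of $2$ and $5$.
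\end{abstract}

\section{Introduction}

A locally finite family of lines cuts the plane into polygons, called \emph{cells}. A \emph{region} is a finite set of cells, and a \emph{tile} is a pair of cells with a common edge. We write $\T(R)$ for the number of partitions of a region $R$ into tiles. These are the perfect matchings of the \emph{dual graph} of $R$, which joins adjacent cells. For a weighted graph $G$, the total weight of its perfect matchings is denoted by $\M(G)$.

We draw the square lattice turned through $45^\circ$, as the lines $x\pm y\in\Z$. Its diagonals are then the lines $x\in\frac12\Z$ and $y\in\frac12\Z$. For $\cA,\cD\subseteq\frac12\Z$, let $\cL(\cA,\cD)$ be the square lattice together with the diagonals $x\in\cA$ and $y\in\cD$.

The Aztec diamonds on $\cL(\emptyset,\emptyset)$ have $2^{n(n+1)/2}$ tilings \cite{EKLP}, and powers of $2$ persist on all the lattices $\cL(\emptyset,\cD)$ \cite{LaiI}. Yang \cite{Yang} found powers of $5$, up to a factor $2$, for the fortresses on $\cL(\Z,\Z)$; see \cite{Ciucu,Kuo,Propp,Speyer} for other proofs. Lai \cite[Theorem 3.2]{Lai} counted the tilings of fortresses on $\cL(\Z,\cD)$ under the hypothesis $\cD\subseteq\Z$, which says that the drawn diagonals meet only at lattice points. For order $n=2k$ his answer is
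\begin{equation}\label{lai}
2^{2k^2-2S}\,5^{S},\qquad S=\sum_{s\in\cD,\ 0<s<n}\min(s,n-s).
\end{equation}
The hypothesis lets him turn the dual graph into a weighted Aztec diamond. Product formulas for wider classes of weighted Aztec diamonds were later given by Di Francesco and Soto-Garrido \cite{DFSG} and, in terms of theta functions, by Boutillier and de Tili\`ere \cite{BdT}. When diagonals cross at centers of squares, the same reduction produces edges that the Aztec diamond does not have. We know of no earlier product formula in that case.

In Section 3 we treat every $\cD\subseteq\frac12\Z$. Theorem \ref{main} states that the fortress of order $n$ has
\[
2^{\chi+\eta}\prod_{i=1}^{n-1}\kappa_i^{\min(i,n-i)}
\]
tilings. Here $\chi$ counts the crossings at centers of squares, $\eta\in\{0,1\}$, and $\kappa_i$ is a continuant formed from distances between the diagonals. The fortress is Lai's region when $\cD\subseteq\Z$, and in general it is shaped like an hourglass. Regions with concave sides also occur in the work of Berggren, Borodin and George \cite{BBG} on inverse Kasteleyn matrices.

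The proof rests on a reduction theorem for a particle system, given in Section 2. Interlacing particles are a standard tool for Aztec diamonds \cite{EKLP,FG}. The closest precedent is due to Robert and Ruelle \cite[Remark 3]{RoRu}, who express the two-periodic Aztec diamond by a determinant and reduce it two columns at a time. Our system has a second kind of step, and the main point is that one difference operator is compatible with both kinds.

Section 4 deals with fortresses whose sides are straight. For even order we give necessary and sufficient conditions for the product formula to hold.

In Section 5 both families are arbitrary subsets of $\Z$. We show that all fortresses are counted by numbers $2^a5^b$ if and only if one family is $\emptyset$ or $\Z$. In all other cases infinitely many primes occur, except possibly when both families are periodic.

\section{Preliminary results and a reduction theorem}

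We need the urban renewal of Kuperberg and Propp \cite{Propp} in the following form.

\begin{lemma}\label{spider}
Suppose that the vertices of a $4$-cycle in $G$ are joined, in cyclic order, to four further vertices $A,B,C,D$ and have no other neighbors off the cycle. Suppose that these eight edges have weight $1$. Form $G'$ by deleting the $4$-cycle and adding edges $AB,BC,CD,DA$ of weight $1/2$. Then $\M(G)=2\M(G')$. This remains true if some of $A,B,C,D$ are deleted from both graphs.
\end{lemma}

\begin{proof}
The edges in question cover none, two consecutive ones, or all of $A,B,C,D$. The corresponding weights are $2,1,1$ in $G$ and $1,\frac12,\frac12$ in $G'$.
\end{proof}

A \emph{layer} consists of an alternating black and white coloring of $\Z$ and a type, which is \emph{interlacing} or \emph{hopping}. Put $v(x)=1$ for black $x$ and $v(x)=2$ for white $x$. A layer gives a weight $w(X,Y)$ to each pair of finite sets $X,Y\subset\Z$. We think of these as the positions of particles before and after the layer.
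\begin{itemize}
\item In an interlacing layer, $w(X,Y)=0$ unless $X=\{x_1<\dots<x_p\}$ and $Y=\{y_0<\dots<y_p\}$ with $y_{i-1}\le x_i\le y_i$ for all $i$. In that case
\begin{equation}\label{wint}
w(X,Y)=\prod_{x\in X\setminus Y}\frac{2}{v(x)}\prod_{y\in Y\setminus X}v(y).
\end{equation}
\item In a hopping layer, $w(X,Y)=0$ unless $X\setminus Y$ is black, $Y\setminus X$ is white, and their union splits into pairs of consecutive integers. In that case $w(X,Y)=2^{-|X\setminus Y|}$.
\end{itemize}
Thus in a hopping layer a particle on a black site may move to an adjacent site, with weight $1/2$. Two facts about a finite interval $I\subset\Z$ follow from the definitions.
\begin{enumerate}
\item[(W1)] If $X,Y\subseteq I$, then $w(X,Y)=w(I\setminus Y,I\setminus X)$. Indeed, $w$ depends only on $X\setminus Y$ and $Y\setminus X$.
\item[(W2)] Suppose that the layer is interlacing, or that both ends of $I$ are black. If $Y\subseteq I$ and $w(X,Y)\ne0$, then $X\subseteq I$.
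\end{enumerate}

Fix layers $1,\dots,L$, with functions $v_s$ and $w_s$. Let $s_1<\dots<s_n$ be the interlacing ones, where $n\ge1$. Let $A_0(Y)=B_L(Y)$ be $1$ for $Y=\emptyset$ and $0$ otherwise, and put
\[
A_t(Y)=\sum_XA_{t-1}(X)\,w_t(X,Y),\qquad B_{t-1}(Y)=\sum_XB_t(X)\,w_t(X,Y).
\]
For $0\le t\le L$ and an interval $J$ of $n$ integers, define
\[
Z_t(J)=\sum_{Y\subseteq J}A_t(Y)\,B_t(J\setminus Y).
\]

In a tiling, the particles of each layer are confined to a finite interval, its \emph{window}. We say that $Y\subseteq I$ is \emph{glued} to $X\subseteq I'$ if the two sets agree on $I\cap I'$, the set $Y$ misses $I\setminus I'$, and $X$ contains $I'\setminus I$. Given windows $I_0,\dots,I_{L+1}$, put $Y_0=\emptyset$, $X_{L+1}=I_{L+1}$ and
\[
\Omega=\sum\prod_{s=1}^Lw_s(X_s,Y_s).
\]
The sum is over all $X_s,Y_s\subseteq I_s$ ($1\le s\le L$) such that $Y_s$ is glued to $X_{s+1}$ for $0\le s\le L$.

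\begin{lemma}\label{window}
Suppose that $I_0\supseteq\dots\supseteq I_t$ and $I_{t+1}\subseteq\dots\subseteq I_{L+1}$, that $J=I_t\cap I_{t+1}$ has $n$ elements, and that the window of each hopping layer has black ends. Then $\Omega=Z_t(J)$.
\end{lemma}

\begin{proof}
The gluing at $t$ says that $Y_t\subseteq J$ and $I_{t+1}\setminus X_{t+1}=J\setminus Y_t$. For $s<t$ it says that $X_{s+1}=Y_s$. By (W2), all window restrictions in the first $t$ layers follow from $Y_t\subseteq J$. These layers therefore contribute $A_t(Y_t)$.

The gluing rule is unchanged if we complement all sets within their windows and reverse the order of the layers. By (W1), the remaining layers contribute $B_t(J\setminus Y_t)$.
\end{proof}

Next we attach to each layer a linear operator $\Theta$ on functions $f:\Z\to\mathbb Q$. For a hopping layer,
\[
(\Theta f)(x)=\begin{cases}f(x)&\text{if $x$ is black;}\\ f(x)+\frac12f(x-1)+\frac12f(x+1)&\text{if $x$ is white.}\end{cases}
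\]
For an interlacing layer, $\Theta f=vG$, where
\begin{equation}\label{sum}
G(0)=0,\qquad G(x+1)-G(x)=\frac{f(x)}{v(x)}+\frac{f(x+1)}{v(x+1)}.
\end{equation}
Given $t$, let $a$ be the number of interlacing layers among the first $t$, and let $b=n-a$. Put
\[
f_i=\Theta_t\cdots\Theta_{s_i+1}v_{s_i}\quad(i\le a),\qquad g_i=\Theta_{t+1}\cdots\Theta_{s_i-1}v_{s_i}\quad(i>a).
\]
For $X=\{x_1<\dots<x_p\}$ we abbreviate $\det(\phi_j(x_i))$ to $[\phi_1,\dots,\phi_p]_X$. An empty determinant equals $1$.

\begin{lemma}\label{det}
We have $A_t(Y)=[f_a,\dots,f_1]_Y>0$ when $|Y|=a$, and $B_t(Y)=[g_{a+1},\dots,g_n]_Y>0$ when $|Y|=b$. For sets of other sizes they vanish.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $A_t$, and we use induction on $t$. Vanishing is clear. Positivity follows from $w(Y,Y)=1$ in a hopping layer and $w(Y\setminus\{\min Y\},Y)>0$ in an interlacing layer.

In a hopping layer two particles cannot pass each other, since they would have to start on adjacent black sites. Hence $w(X,Y)=\det\big(w(\{x_i\},\{y_j\})\big)$, with only the diagonal term contributing. The Cauchy--Binet formula gives
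\[
\sum_Xw(X,Y)[\phi_1,\dots,\phi_p]_X=[\Theta\phi_1,\dots,\Theta\phi_p]_Y.
\]

In an interlacing layer, write $\Theta\phi_j=vG_j$ and $Y=\{y_0<\dots<y_p\}$. Taking out the factors $v(y)$ and subtracting consecutive rows, we get
\[
[v,\Theta\phi_1,\dots,\Theta\phi_p]_Y=\prod_{y\in Y}v(y)\cdot\det\big(G_j(y_i)-G_j(y_{i-1})\big)_{i,j=1}^p.
\]
By (\ref{sum}), the $(i,j)$ entry is the sum of $\phi_j(x)/v(x)$ over $y_{i-1}\le x\le y_i$, with each $x\notin Y$ counted twice. Expand by multilinearity. The terms in which two rows use the same $x$ vanish, and the others add up to $\sum_Xw(X,Y)[\phi_1,\dots,\phi_p]_X$.
\end{proof}

For functions of period $2$, put $\langle u,u'\rangle=u(0)u'(1)+u(1)u'(0)$. On such functions a hopping operator adds the black value to the white value, so it is self-adjoint for this form. Define the positive integers
\begin{equation}\label{kappa}
\kappa_i=\big\langle\Theta_{s_{i+1}-1}\cdots\Theta_{s_i+1}v_{s_i},\,v_{s_{i+1}}\big\rangle\quad(1\le i<n),\qquad \Pi=\prod_{i=1}^{n-1}\kappa_i^{\min(i,n-i)}.
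\end{equation}
By self-adjointness, reversing the order of the layers just reverses the sequence $(\kappa_i)$. It also exchanges $A$ and $B$, so the assumption $a\ge b$ below is no restriction.

\begin{theorem}[Reduction]\label{reduction}
Suppose that $a\ge b$, and let $J'$ consist of the first $a-b$ elements of $J$. Then
\[
Z_t(J)=[f_a,\dots,f_{b+1}]_{J'}\prod_{i=1}^{n-1}\kappa_i^{\min(i,\,n-i,\,b)}.
\]
In particular, $Z_t(J)=\Pi$ if $a=b$, and $Z_t(J)=f_a(\min J)\,\Pi$ if $a=b+1$.
\end{theorem}

\begin{proof}
Let $(\Delta f)(x)=f(x+2)-f(x)$. This operator commutes with each hopping operator. For an interlacing layer, (\ref{sum}) shows that $\Delta\Theta f-\Theta\Delta f$ is a multiple of $v$. If $u$ has period $2$, then (\ref{sum}) and $v(0)v(1)=2$ give
\[
\Delta\Theta u=2\left(\frac{u(0)}{v(0)}+\frac{u(1)}{v(1)}\right)v=\langle u,v\rangle\,v.
\]
Consequently $\Delta f_a=\Delta g_{a+1}=0$, and
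\begin{equation}\label{triang}
\begin{aligned}
\Delta f_i-\kappa_if_{i+1}&\in\operatorname{span}(f_{i+2},\dots,f_a)&&(1\le i<a),\\
\Delta g_{i+1}-\kappa_ig_i&\in\operatorname{span}(g_{a+1},\dots,g_{i-1})&&(a<i<n).
\end{aligned}
\end{equation}

Let $\sigma(x)=(-1)^x$. For $0\le r\le b$, let $J_r$ consist of the first $n-2r$ elements of $J$, and put
\[
D_r=\big|[f_a,\dots,f_{r+1},\sigma g_{a+1},\dots,\sigma g_{n-r}]_{J_r}\big|.
\]
In the Laplace expansion of $D_0$ along the last $b$ columns, the factors $\sigma$ make all signs equal. So $D_0=Z_t(J)$ by Lemma \ref{det}.

Let $r<b$. Working from the last row to the third, subtract from each row of $D_r$ the row two places before it. The columns $f_a$ and $\sigma g_{a+1}$ now vanish outside the first two rows, where their determinant is $\pm\langle f_a,g_{a+1}\rangle=\pm\kappa_a$. The complementary minor is
\[
[\Delta f_{a-1},\dots,\Delta f_{r+1},\sigma\Delta g_{a+2},\dots,\sigma\Delta g_{n-r}]_{J_{r+1}}.
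\]
By (\ref{triang}) we obtain
\[
D_r=\kappa_{r+1}\kappa_{r+2}\cdots\kappa_{n-r-1}\,D_{r+1}.
\]
The number $\kappa_i$ occurs in $\min(i,n-i,b)$ of these $b$ steps. Finally, $[f_a,\dots,f_{b+1}]_{J'}$ is positive, by Lemma \ref{det} for the layers from $s_{b+1}$ on. Hence it equals $D_b$.
\end{proof}

\begin{corollary}\label{strict}
If $n$ is even, then $Z_t(J)\ge\Pi$. Equality holds if and only if the position $t$ can be reached from a position with $a=b$ without crossing a hopping layer.
\end{corollary}

\begin{proof}
If layer $t$ is interlacing, then (W1) and (W2) give
\[
Z_{t-1}(J)=\sum_{X,Y\subseteq J}A_{t-1}(X)w_t(X,Y)B_t(J\setminus Y)=Z_t(J).
\]
By symmetry, it remains to show that $Z_t(J)>Z_{t-1}(J)$ when layer $t$ is hopping and $a>b$.

Define $A'$ like $A$, using only the layers from $s_{b+1}$ on. By Theorem \ref{reduction} and Lemma \ref{det}, we must show that $A'_t(J')>A'_{t-1}(J')$. In the sum defining $A'_t(J')$, the set $X=J'$ contributes $A'_{t-1}(J')$. Since $|J'|$ is even and positive, one end of $J'$ is white. Replacing that end by its neighbor outside $J'$ gives a second set with a positive contribution.
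\end{proof}

\section{Fortresses with arbitrary diagonals}

Fix $\cD\subseteq\frac12\Z$ and a positive integer $h$. Color the cells of $\cL(\Z,\cD)$ black and white, in either of the two ways that give adjacent cells different colors. Call a horizontal diagonal \emph{even} if its height is an integer, and \emph{odd} otherwise. The odd diagonals are those excluded in \cite{Lai}.

The strips $j-1\le y\le j$, for $1\le j\le h$, are called \emph{bands}. A band is \emph{cut} if its midline is drawn, and \emph{open} otherwise. The \emph{order} $n$ is the number of open bands, which we take to be positive. \emph{Block} $x$ of band $j$ is the square $[x-1,x]\times[j-1,j]$. The square lattice divides it into a southern, a northern, a western and an eastern triangle, denoted by $\tS_x,\tN_x,\tW_x,\tE_x$. In an open band $\tS_x$ and $\tN_x$ have the same color, which we call the color of the block. In a cut band they have opposite colors.

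Let $P$ be a polygon bounded by a bottom side on $y=0$, a top side on $y=h$, and two paths joining them, called \emph{walls}. The region $R(P)$ is obtained from the cells that overlap $P$ by discarding
\begin{itemize}
\item the white cells that have an edge on a wall or are bisected by a wall, and
\item the black cells that have an edge on, or are bisected by, the top or bottom side.
\end{itemize}

We now specify the walls. The \emph{waist} is the $\lceil n/2\rceil$-th open band from the bottom. In the waist the walls run along $x=0$ and $x=n$. Each wall is continued away from the waist, upward and downward, by two rules.
\begin{enumerate}
\item It crosses an open band vertically.
\item On reaching a cut band, consider the triangle $\tS_x$ or $\tN_x$ of that band whose hypotenuse is the unit segment just inside the current point. If this triangle is white, the wall first moves one unit outward horizontally. In either case it then crosses the band outward along the diagonal of a block.
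\end{enumerate}
The \emph{fortress} $F_h(\cD)$ is the region $R(P)$ for this polygon; see Figure \ref{fig}. Let $\chi$ be the number of points inside $P$ at which a drawn odd diagonal meets a drawn vertical diagonal. Let $\eta=1$ if $n$ is odd and block $1$ of the waist is white, and $\eta=0$ otherwise.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\clip (-1.5,-.3) rectangle (4.5,3.3);
\foreach \k in {-6,...,9}{\draw[gray] (\k-1,-1)--(\k+4,4) (\k+1,-1)--(\k-4,4) (\k,-1)--(\k,4);}
\draw[gray] (-2,1.5)--(5,1.5);
\end{scope}
\draw[ultra thick] (0,0)--(2,0)--(2,1)--(3,1)--(4,2)--(4,3)--(-1,3)--(-1,2)--(0,1)--cycle;
\foreach \k in {0,...,3}{\fill (\k,1.5) circle (2pt);}
\end{tikzpicture}
\caption{The polygon $P$ for $h=3$ and $\cD=\{3/2\}$, when block $1$ of band $1$ is black. Here $n=2$, $\chi=4$, and the fortress has $2^4\cdot10$ tilings.}
\label{fig}
\end{figure}

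For positive integers $e_1,\dots,e_r$, put
\[
K(e_1,\dots,e_r)=\begin{bmatrix}1&1\end{bmatrix}\begin{bmatrix}e_1&1\\1&0\end{bmatrix}\cdots\begin{bmatrix}e_r&1\\1&0\end{bmatrix}\begin{bmatrix}1\\1\end{bmatrix}.
\]
This continuant is the numerator of the continued fraction $[1;e_1,\dots,e_r,1]$. For example,
\[
K(2)=4,\quad K(1,1)=5,\quad K(2,2)=10,\quad K(1,1,2)=11,\quad K(1,1,1,1)=13.
\]
The drawn horizontal diagonals divide the zone between the midlines of the $i$-th and $(i+1)$-th open bands into strips of heights $e_1/2,\dots,e_r/2$, with each $e_j\in\{1,2\}$. We set $\kappa_i=K(e_1,\dots,e_r)$. The proof below shows that this agrees with (\ref{kappa}).

\begin{theorem}\label{main}
For every $\cD\subseteq\frac12\Z$ and both colorings,
\begin{equation}\label{mainformula}
\T(F_h(\cD))=2^{\chi+\eta}\prod_{i=1}^{n-1}\kappa_i^{\min(i,n-i)}.
\end{equation}
\end{theorem}

If $\cD\subseteq\Z$, then $P=[0,n]^2$. The two colorings give Lai's regions $F$ and $\overline F$ with their forced boundary tiles removed; his extended cities are the maximal runs of black blocks. Here $\chi=0$, and $\kappa_i$ is $5$ for $i\in\cD$ and $4$ otherwise. So (\ref{mainformula}) becomes (\ref{lai}) for even $n$, and Lai's two formulas for odd $n$. The following cases go beyond his theorem.

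\begin{corollary}\label{examples}
Let $q$ be a positive integer.

(a) If no drawn odd diagonal is within distance $1$ of another drawn horizontal diagonal, then $\T(F_h(\cD))$ has no prime factors other than $2$ and $5$.

(b) If $\cD=\frac12\Z\setminus(\frac12+q\Z)$, then $\T(F_h(\cD))=2^{\chi+\eta}\,\mathrm{Fib}_{2q+3}^{\lfloor n^2/4\rfloor}$. The bases are the Fibonacci numbers $5,13,34,89,\dots$, and $q=1$ is Yang's theorem.

(c) If $\cD=(\frac12+\Z)\setminus(\frac12+q\Z)$, then $\T(F_h(\cD))=2^{\chi+\eta}(2\,\mathrm{Pell}_{q+1})^{\lfloor n^2/4\rfloor}$. Every prime divides one of these bases $4,10,24,58,\dots$.
\end{corollary}

\begin{proof}
In (a) only $K(2)$, $K(1,1)$ and $K(2,2)$ occur. In (b) each word $(e_j)$ consists of $2q$ ones, and in (c) of $q$ twos. The entries of the corresponding matrix powers are Fibonacci and Pell numbers, and $\sum_i\min(i,n-i)=\lfloor n^2/4\rfloor$. The Pell sequence starts from $0$ and is purely periodic modulo any prime, which gives the last claim.
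\end{proof}

To prove Theorem \ref{main}, we translate tilings into particles. Fix a tiling of $R(P)$. The common edge of every tile lies inside $P$, because the white cells along the walls were discarded. Call a triangle of a block \emph{used} if its cell is matched across an edge inside that block. Discarded triangles are unused. On the lower and upper sides of the part of $P$ in a band, define
\begin{align*}
X&=\{x:\ \tS_x\text{ is black and used, or white and unused}\},\\
Y&=\{x:\ \tN_x\text{ is white and used, or black and unused}\}.
\end{align*}

Consider two triangles of $P$ with a common hypotenuse. If it is drawn, they have opposite colors and are both used or both unused. If it is not drawn, they have the same color and exactly one is used. Along a wall, black triangles are used and white ones are unused. Along the top and bottom the opposite holds. For horizontal hypotenuses, these conditions say exactly the following:
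\begin{itemize}
\item the set $Y$ of each band is glued to the set $X$ of the next band;
\item the first set $X$ is empty, and the last set $Y$ is full.
\end{itemize}
Once all these sets are prescribed, the bands can be filled independently.

\begin{lemma}\label{open}
An open band can be filled in $w(X,Y)$ ways, where $w$ is the weight of the interlacing layer colored like its blocks. This also holds on $\cL(\cA,\cD)$ for any $\cA\subseteq\Z$, where the colors of the blocks need not alternate.
\end{lemma}

\begin{proof}
Label the right side of block $x$ by $\beta_x=1$ if $\tE_x$ is black and used or white and unused, and by $\beta_x=0$ otherwise. By the conditions on common hypotenuses, $\beta_x=1$ is equivalent to $\tW_{x+1}$ being white and used or black and unused. We use the latter description on the left wall. The label is then $0$ on the left wall and $1$ on the right wall.

In a block, $\tS_x,\tN_x$ must include as many used triangles as $\tW_x,\tE_x$. For either color of the block, this reads
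\[
\beta_x-\beta_{x-1}=\mathbf 1_Y(x)-\mathbf 1_X(x).
\]
So the labels exist exactly when $X$ and $Y$ interlace, and they are then unique. A block can be filled in two ways if all four triangles are used, and in one way otherwise. The first case occurs for black $x\in X\setminus Y$ and for white $x\in Y\setminus X$. This gives (\ref{wint}).
\end{proof}

In a cut band the triangles $\tW_x$ and $\tE_x$ are halved. The four halves of $\tE_x$ and $\tW_{x+1}$ form a $4$-cycle $C_x$ of the dual graph, attached to $\tS_x,\tS_{x+1},\tN_{x+1},\tN_x$. To the band we associate two hopping layers: first $w^-$, colored like the $\tS_x$, and then $w^+$, colored like the $\tN_x$.

\begin{lemma}\label{cut}
Let $I^-$ and $I^+$ be windows for these two layers. Suppose that each has black ends, and that their left ends, and also their right ends, differ by $1$. Consider the part of the band formed by the $\tS_x$ with $x\in I^-$, the $\tN_x$ with $x\in I^+$, and the $C_x$ with $x,x+1\in I^-\cup I^+$. It can be filled in
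\[
2^{|I^-\cup I^+|-1}\sum w^-(X,Y')\,w^+(X',Y)
\]
ways, where the sum is over all $Y'\subseteq I^-$ glued to $X'\subseteq I^+$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{spider} to each $C_x$; this gives the power of $2$. We obtain horizontal edges $\tS_x\tS_{x+1}$ and $\tN_x\tN_{x+1}$ of weight $1/2$. For $x\in I^-\cap I^+$ we also obtain two parallel edges $\tS_x\tN_x$, which we merge into one \emph{rung} of weight $1$.

Given a perfect matching of the used triangles, let $M$ be the set of $x\in I^-\cup I^+$ for which either $\tS_x$ is black and the matching has a rung at $x$, or $\tS_x$ is white and it has none. Put $Y'=M\cap I^-$ and $X'=M\cap I^+$. Since the windows have black ends, the absence of rungs outside $I^-\cap I^+$ means precisely that $Y'$ is glued to $X'$.

The number of horizontal matching edges at $\tS_x$ is $\mathbf 1_X(x)-\mathbf 1_{Y'}(x)$ if $\tS_x$ is black, and the negative of this if $\tS_x$ is white. Hence the lower horizontal edges contribute $w^-(X,Y')$. In the same way the upper ones contribute $w^+(X',Y)$.
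\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace each open band by one interlacing layer and each cut band by two hopping layers. The part of $P$ in a cut band is a trapezoid. By the second rule for the walls, the triangles at the ends of its shorter base are black. The longer base has one more block at each end and the opposite coloring, so its end triangles are black too. The cells along the slanted sides are black, so the walls discard nothing there.

Thus Lemmas \ref{open} and \ref{cut} apply, and they give $\T(F_h(\cD))=2^\chi\,\Omega$. Here $I_0$ and $I_{L+1}$ are given by the bottom and top sides of $P$. The windows shrink toward the waist, whose window is $J=\{1,\dots,n\}$. If $t$ is the layer of the waist, then $a=\lceil n/2\rceil$ and $f_a=v_t$. By Lemma \ref{window} and Theorem \ref{reduction},
\[
\Omega=Z_t(J)=2^\eta\,\Pi.
\]

It remains to evaluate (\ref{kappa}). Write a function of period $2$ as the column of its black and white values, and put
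\[
U=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad V=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad \mathbf e=\begin{bmatrix}1\\1\end{bmatrix}.
\]
A hopping layer acts by $U$. Consecutive layers have opposite colorings exactly when a drawn diagonal separates them, and such a change acts by $V$. Moreover $v=U\mathbf e$ and $\langle u,v\rangle=\mathbf e^{\mathsf T}Uu$. So between the two midlines, each strip of height $1/2$ contributes $U$ and each drawn diagonal contributes $V$. Using $\mathbf e^{\mathsf T}V=\mathbf e^{\mathsf T}$, we get
\[
\kappa_i=\mathbf e^{\mathsf T}(VU^{e_r})\cdots(VU^{e_1})\,\mathbf e,\qquad VU^{e}=\begin{bmatrix}e&1\\1&0\end{bmatrix}.
\]
Transposing shows that this is $K(e_1,\dots,e_r)$.
\end{proof}

\section{Rectangular fortresses}

One may prefer to keep the sides of the fortress straight. Let $c=h-n$ be the number of cut bands, and let $Q_h(\cD)$ be the region $R([0,h+c]\times[0,h])$, where the walls are the two vertical sides. The layers and the numbers $\kappa_i$, $\Pi$ and $\eta$ are those of Section 3. Consider two conditions on the drawn diagonals in $0<y<h$. Both hold trivially when $\cD\subseteq\Z$.
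\begin{enumerate}
\item[(R1)] Between any two consecutive odd diagonals there is an odd number of even diagonals.
\item[(R2)] There are as many odd diagonals above the line $y=h/2$ as below it.
\end{enumerate}

\begin{theorem}\label{rect}
(a) Assume (R1). Let $J=\{c+1,\dots,c+n\}$, and let $t$ be any position preceded by exactly $c$ hopping layers. Then $\T(Q_h(\cD))=2^{ch}Z_t(J)$, which is evaluated by Theorem \ref{reduction}.

(b) If (R1) and (R2) hold, then
\begin{equation}\label{rectformula}
\T(Q_h(\cD))=2^{ch+\eta}\prod_{i=1}^{n-1}\kappa_i^{\min(i,n-i)}.
\end{equation}

(c) For even $n$, both conditions are necessary for (\ref{rectformula}). If (R1) fails, there are no tilings. If (R1) holds and (R2) fails, the left side is strictly larger than the right side.
\end{theorem}

For example, draw every third horizontal diagonal. The $\kappa_i$ are then alternately $10$ and $5$, and the $4m\times3m$ rectangle gives
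\[
\T\big(Q_{3m}(\tfrac32\Z)\big)=2^{3m^2+\lceil m^2/2\rceil}\,5^{m^2}.
\]

\begin{proof}[Proof of Theorem \ref{rect}]
We begin with a property of an interlacing layer whose window has left end $l$. If $l\in X$ then $l\in Y$, and if $l\notin Y$ then $l\notin X$. In either case, deleting $l$ from the window leaves the weight unchanged. The same holds at the right end. We refer to this as \emph{freezing}.

(a) Let $I=\{1,\dots,h+c\}$. In an end block of a cut band, one of the two small triangles on the wall is white and is discarded. The other is black and has a single neighbor, the white one of $\tS_x,\tN_x$. This neighbor is therefore used. So a white end site is empty on the lower side of the band, and occupied on the upper side.

Lemma \ref{cut} applies to the rest of the band, with $I^\pm$ the largest subintervals of $I$ that have black ends. By (R1), the colorings of the $2c$ hopping layers alternate. In particular, if two cut bands are adjacent, the two windows along their common side have union $I$, so the conditions just found are those of the gluing rule. Taking all other windows equal to $I$, we obtain
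\begin{equation}\label{rect1}
\T(Q_h(\cD))=2^{c(h+c-1)}\,\Omega.
\end{equation}

We now shrink the windows. List the left ends of $I_0$, of the $2c$ hopping windows, and of $I_{L+1}$. After omitting a repeated term at the beginning or at the end, the list is $1,2,1,\dots,2,1$, with $2c+1$ terms. By freezing, a jump of the left end by $\pm1$ can be moved across an interlacing layer without changing $\Omega$.

Suppose that the list contains consecutive terms $l+1,l,l+1$, where the middle one belongs to the hopping layer $s$. Move the two jumps next to that layer. Then the black site $l$ lies in $X_s\setminus Y_s$, so its particle hops to $l+1$, with weight $1/2$. Hence $l+1\notin Y_{s-1}$ and $l+1\in X_{s+1}$. These are exactly the gluing conditions that arise if the left end of $I_s$ is changed to $l+2$. This change therefore doubles $\Omega$, and it keeps the end black.

After $\binom c2$ such changes the list is $1,2,\dots,c+1,\dots,2,1$. For $c>0$ its peak belongs to the $c$-th or $(c+1)$-th hopping layer. Treat the right ends in the same way. The two sides do not interfere, since all windows always contain $J$. Finally, move the jumps that follow exactly $c$ hopping layers to the position $t$. Now Lemma \ref{window} applies, with $I_t\cap I_{t+1}=J$. The original sum $\Omega$ thus equals $2^{-c(c-1)}Z_t(J)$, and (a) follows from (\ref{rect1}).

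(b) An interlacing layer has height $1$ and a hopping layer has height $1/2$. For even $n$, condition (R2) is therefore equivalent to the existence of a position preceded by $c$ hopping layers and $n/2$ interlacing layers. Take this position as $t$ and apply Theorem \ref{reduction}.

For odd $n$, condition (R2) forces $c$ to be even and the middle band to be the waist. Let $t$ be its layer. Then $Z_t(J)=v_t(c+1)\,\Pi=2^\eta\,\Pi$.

(c) Suppose that (R1) fails for two consecutive cut bands. The upper layer of the first and the lower layer of the second have the same coloring. Since $|I|=n+2c$ is even, one end of $I$ is white in both. This site is occupied after the first band and stays occupied by freezing. But it must be empty before the second band, so there is no tiling. The last assertion follows from (a), the equivalence noted in (b), and Corollary \ref{strict}.
\end{proof}

\begin{remark}
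Without (R2), perfect powers can disappear altogether. Let $\cD=\{1/2\}$ and $h=n+1$, with $n$ even. For $t=2$, the function $g_i/v$ is a polynomial with leading term $(2x)^{i-1}/(i-1)!$. Lemma \ref{det} gives
\[
B_2(Y)=2^{\binom n2}\prod_{y\in Y}v(y)\prod_{i<j}\frac{y_j-y_i}{j-i}.
\]
Only two sets contribute to $Z_1(J)=B_1(J)$: the set $J$, and $J$ with its white end moved outward. Hence $Z_1(J)=2^{n^2/2}(1+n/4)$ and $\T(Q_{n+1}(\{1/2\}))=2^{n^2/2+n-1}(n+4)$.
\end{remark}

\section{Irregular diagonals in both directions}

So far every second vertical diagonal has been drawn. We now show that this cannot be relaxed, even when all crossings are at lattice points. Let $\cA,\cD\subseteq\Z$. By a \emph{fortress} of $\cL(\cA,\cD)$ we mean a region $R(P)$, where $P$ is any square with integer vertices and vertical walls. Its order is the side length of $P$.

\begin{theorem}\label{both}
(a) If $\cA$ or $\cD$ equals $\emptyset$ or $\Z$, then the number of tilings of every fortress has the form $2^a5^b$.

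(b) Otherwise, some fortress of order $3$ has $26$ or $28$ tilings.

(c) If in case (b) the sets $\cA$ and $\cD$ are not both periodic, then infinitely many primes divide the tiling numbers of fortresses.
\end{theorem}

We do not know whether the conclusion of (c) also holds for all periodic pairs in case (b).

The proof uses two known results. For a square matrix $V$ with positive entries, put
\[
\Lambda(V)=\sum_{\alpha}2^{\nu(\alpha)}\prod_{i,j}V_{ij}^{\alpha_{ij}},
\]
where $\alpha$ runs over the alternating sign matrices of the same size and $\nu(\alpha)$ is the number of entries $-1$. The empty matrix has $\Lambda=1$. This is the $\lambda$-determinant at $\lambda=1$, and Robbins and Rumsey \cite{RR} proved that
\begin{equation}\label{cond}
\Lambda(V)\Lambda(V_C)=\Lambda(V_{NW})\Lambda(V_{SE})+\Lambda(V_{NE})\Lambda(V_{SW}).
\end{equation}
Here $V_C$ is the central submatrix whose size is two less, and the others are the corner submatrices whose size is one less. The second result is Mahler's theorem \cite{Mahler}: given finitely many primes, the equation $p+q=1$ has only finitely many solutions in rationals whose numerators and denominators are composed of those primes.

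\begin{proof}[Proof of Theorem \ref{both}]
Write $1$ in each black block and $2$ in each white block. Adjacent blocks get different entries exactly when a drawn diagonal separates them. Interlacing chains $\emptyset=Y_0,\dots,Y_n$ in a window of $n$ sites correspond to alternating sign matrices with rows $\mathbf 1_{Y_j}-\mathbf 1_{Y_{j-1}}$. By Lemma \ref{open}, a fortress has $\Lambda(V)$ tilings, where $V$ is its matrix of blocks. As $\Lambda$ is invariant under transposition, $\cA$ and $\cD$ play symmetric roles.

(a) The case $\cA=\Z$ is Lai's theorem. If $\cA=\emptyset$, each row of $V$ is constant, and (\ref{cond}) gives $\Lambda(V)=2^{\binom n2}\prod_iV_{i1}$.

(b) Each of $\cA,\cD$ contains exactly one of some two consecutive integers. Up to reflections, some fortress therefore has rows $(r,r,s)$, $(r,r,s)$, $(s,s,r)$, with $\{r,s\}=\{1,2\}$. By (\ref{cond}) it has $2r(r^2+3s^2)$ tilings, which is $26$ or $28$.

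(c) Assume that $\cD$ is not periodic and that only finitely many primes occur. We show that $\cA$ is $\emptyset$ or $\Z$.

Each row of the infinite array is $v$ or $2/v$, for one function $v:\Z\to\{1,2\}$. So the rows form a non-periodic two-sided word in two letters. For every $k$, some factor of length $k$ occurs preceded by each of the two letters. Otherwise, as in \cite{MH}, shifting back by one place would define a surjection, hence a permutation, of the finite set of these factors, and the word would be periodic. By K\"onig's lemma there are rows $r_1,r_2,\dots$ such that every initial segment occurs both after $v$ and after $2/v$.

Let $C_k(x)$, $T_k(x)$ and $T'_k(x)$ be the values of $\Lambda$ on the columns $x,\dots,x+k-1$ of
\[
(r_1,\dots,r_k),\qquad(v,r_1,\dots,r_{k-1}),\qquad(2/v,r_1,\dots,r_{k-1}),
\]
respectively. For $k\ge1$ they are all tiling numbers of fortresses. Put
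\[
p_k(x)=\frac{T_k(x)C_k(x+1)}{T_{k+1}(x)C_{k-1}(x+1)},\qquad q_k(x)=\frac{T_k(x+1)C_k(x)}{T_{k+1}(x)C_{k-1}(x+1)},
\]
and define $p'_k,q'_k$ likewise from $T'$. By (\ref{cond}) we have $p_k+q_k=p'_k+q'_k=1$. By Mahler's theorem, these numbers take only finitely many values as $k$ and $x$ vary.

Let $u_k=T'_k/T_k$ and $\delta_k(x)=u_k(x+1)-u_k(x)$. Then (\ref{cond}) gives
\begin{align}
u_{k+1}(x)&=p_k(x)u_k(x)+q_k(x)u_k(x+1),\label{avg}\\
\delta_{k+1}(x)&=p_k(x)\delta_k(x)+q_k(x+1)\delta_k(x+1).\label{grad}
\end{align}
Since $u_1=2/v^2$, all values $u_k(x)$ lie in $[\frac12,2]$. The ratios
\[
\frac{u_k(x+1)}{u_k(x)}=\frac{q'_k(x)p_k(x)}{p'_k(x)q_k(x)}
\]
take finitely many values. So there is $\varepsilon>0$ such that all $p_k(x)$ and $q_k(x)$ are at least $\varepsilon$, and every nonzero $\delta_k(x)$ has absolute value at least $\varepsilon$. Choose $m$ with $2(1-\varepsilon)^m<\varepsilon$.

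We claim that some $\delta_k$ vanishes identically. By (\ref{avg}), the numbers $\mu_k=\sup_xu_k(x)$ do not increase, so they converge. Hence $u_{k+m}(x)>\mu_k-\varepsilon^{m+1}$ for some $k$ and $x$. Now $u_{k+m}(x)$ is a convex combination of $u_k(x),\dots,u_k(x+m)$ with coefficients at least $\varepsilon^m$. These $m+1$ values must then lie in $(\mu_k-\varepsilon,\mu_k]$, so they are equal.

Thus $\delta_k$ has $m$ consecutive zeros. If it were not identically zero, some $m$ consecutive zeros would be adjacent to a nonzero value. Applying (\ref{grad}) $m$ times to these $m+1$ values would give a nonzero value of $\delta_{k+m}$ of absolute value at most $2(1-\varepsilon)^m<\varepsilon$. This is impossible, and the claim follows.

Take the least $k$ with $\delta_k\equiv0$. If $k=1$, then $v$ is constant and $\cA=\emptyset$. If $k\ge2$, then (\ref{grad}) shows that $\delta_{k-1}$ is nowhere zero and alternates in sign. For $k=2$ this means that $v$ alternates, so $\cA=\Z$.

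Finally, suppose that $k\ge3$. Put $j=k-2$ and $\rho(x)=T_j(x+1)/C_j(x+1)$. This function takes finitely many positive values, and $\rho(x)q_j(x+1)=\rho(x+1)p_j(x+1)$. By (\ref{grad}),
\[
\rho(x)\delta_{k-1}(x)=\psi(x)+\psi(x+1),\qquad\text{where }\psi=\rho\,p_j\,\delta_j\text{ is bounded.}
\]
So the sums $\sum_{x=0}^N(-1)^x\rho(x)\delta_{k-1}(x)$ telescope and stay bounded. But their terms all have the same sign and are bounded away from zero. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBG} T. Berggren, A. Borodin and T. George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem{BdT} C. Boutillier and B. de Tili\`ere, \emph{Fock's dimer model on the Aztec diamond}, arXiv:2405.20284.

\bibitem{Ciucu} M. Ciucu, \emph{Perfect matchings and perfect powers}, J. Algebraic Combin. 17 (2003), 335--375.

\bibitem{DFSG} P. Di Francesco and R. Soto-Garrido, \emph{Arctic curves of the octahedron equation}, J. Phys. A 47 (2014), 285204.

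\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp, \emph{Alternating-sign matrices and domino tilings I, II}, J. Algebraic Combin. 1 (1992), 111--132 and 219--234.

\bibitem{FG} M. Fendler and D. Grieser, \emph{A new simple proof of the Aztec diamond theorem}, arXiv:1410.5590.

\bibitem{Kuo} E. H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. 319 (2004), 29--57.

\bibitem{Lai} T. Lai, \emph{New aspects of regions whose tilings are enumerated by perfect powers}, Electron. J. Combin. 20(4) (2013), P31. Theorem numbers refer to arXiv:1309.6022.

\bibitem{LaiI} T. Lai, \emph{A generalization of Aztec diamond theorem, part I}, arXiv:1310.0851.

\bibitem{Mahler} K. Mahler, \emph{Zur Approximation algebraischer Zahlen I}, Math. Ann. 107 (1933), 691--730.

\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. 60 (1938), 815--866.

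\bibitem{Propp} J. Propp, \emph{Generalized domino-shuffling}, Theoret. Comput. Sci. 303 (2003), 267--301.

\bibitem{RR} D. P. Robbins and H. Rumsey, \emph{Determinants and alternating sign matrices}, Adv. Math. 62 (1986), 169--184.

\bibitem{RoRu} N. Robert and P. Ruelle, \emph{GUE-corners process in two-periodic Aztec diamonds}, arXiv:2509.14071.

\bibitem{Speyer} D. E. Speyer, \emph{Perfect matchings and the octahedron recurrence}, J. Algebraic Combin. 25 (2007), 309--348.

\bibitem{Yang} B.-Y. Yang, Ph.D. thesis, Department of Mathematics, MIT, 1991.

\end{thebibliography}

\end{document}
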